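\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Vol}{\mathrm{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Area and antipodal distance via slices and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Dibble and Hoisington's theorem that the minimum displacement of a continuous self-map of a closed, convex hypersurface bounds its area from below. The proof improves the constant to within a factor of $2^n$ of optimal in dimension $n$. For centrally symmetric hypersurfaces, it gives the optimal constant.
\end{abstract}

\maketitle


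\section{Introduction}
\label{intro}


The purpose of this paper is to give a short proof of the main theorem of Dibble and Hoisington \cite[Theorem 1.1]{DH}, in the following explicit form. Here, $\sigma_n$ is the area of the unit $n$-sphere.

\begin{theorem}\label{main theorem}
Let $M^n$ be a closed, convex hypersurface in $\real^{n+1}$, $n \geq 1$, with intrinsic distance $d_M$. Let $\alpha : M \to M$ be continuous, and set $\mu(\alpha) = \min_{x \in M} d_M(x,\alpha(x))$. Then,
\begin{equation}\label{main inequality}
\Area(M) \geq \binom{2n}{n}^{-1} \sigma_n \Big( \frac{2\mu(\alpha)}{\pi} \Big)^n.
\end{equation}
In particular, $\Area(M) > h_n \mu(\alpha)^n$ for $h_n = \frac{\sigma_n}{(2\pi)^n}$.
\end{theorem}

\noindent No smoothness is required of $M$, and $\alpha$ need not be an involution.
\smallskip

Inequalities of this kind go back to Berger \cite{Berger1977}, who proved one, with constant $\frac{1}{2}$, for smooth involutions of arbitrary Riemannian $2$-spheres. Croke \cite{Croke2008} showed that no positive constant works for Riemannian $n$-spheres when $n \geq 3$. The theorem of Dibble and Hoisington says that convexity restores the inequality. It is a counterpart to earlier results of Treibergs \cite{Treibergs1985} and Croke \cite{Croke1988}, in which the length of a shortest closed geodesic takes the place of $\mu(\alpha)$.
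\smallskip

The proof in \cite{DH} balances two estimates, according to the largest ratio of intrinsic to extrinsic displacement of $\alpha$. For large ratios, it uses width estimates for convex curves, a three-case analysis of supporting hyperplanes, and an inequality of Chakerian. For small ratios, it uses a degree argument, the P\'al--Firey inequality, and the isoperimetric inequality. The proof given here makes no such division, and it never estimates the volume enclosed by $M$. Parallel to each $2$-plane, there is a slice through some pair $x, \alpha(x)$, and this slice is large. Seen edge-on, a large slice is a long chord of a hyperplane projection. A convex body with long chords has large volume, and the mean volume of the projections is proportional to $\Area(M)$. The only results we quote, beyond elementary facts about convexity and integration, are Cauchy's surface area formula and the noncontractibility of the sphere.
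\smallskip

The lemmas we use are known, although we prove all of them. The existence of large slices is an idea of Dibble and Hoisington, who use it to bound mean width \cite[Lemma 3.4 and proof of Theorem 1.5]{DH}; see also \'Alvarez Paiva \cite{Paiva1997} for a related bound involving closed geodesics. The estimate for volume in terms of chords is the difference body inequality of Rogers and Shephard \cite{RogersShephard1957}, and we give its classical proof. Averaging that inequality over projections is a known device (see, e.g., \cite[Section 4]{Zwierzynski2026}), and the inequality has been applied in systolic geometry in \cite{ABT2016}. Our contribution is the observation, in \eqref{slice to chord} below, that these two ingredients fit together and suffice for the theorem.
\smallskip

The shorter argument also gives better constants. For $n = 1$, \eqref{main inequality} is sharp. For $n = 2$, $3$, and $4$, the coefficients of $\mu(\alpha)^n$ in \eqref{main inequality} are
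\[
\frac{8}{3\pi} \approx 0.8488, \qquad \frac{4}{5\pi} \approx 0.2546, \qquad \frac{64}{105\pi^2} \approx 0.0618,
\]
where \cite{DH} obtains approximately $0.2237$, $0.0443$, and $0.0080$. The antipodal map of the round sphere shows that no constant can exceed $\frac{\sigma_n}{\pi^n}$. Our $h_n$ is $2^{-n}$ times this value, whereas the constants in \cite[Appendix A]{DH} are, up to exponential factors, $\frac{1}{\sqrt{n!}}$ times it. Under a symmetry assumption on $M$, the loss disappears.

\begin{corollary}\label{symmetric case}
If, in Theorem \ref{main theorem}, $M$ is centrally symmetric, then $\Area(M) \geq \frac{\sigma_n}{\pi^n} \mu(\alpha)^n$. When $n \geq 2$, the antipodal maps of round spheres are the only cases of equality.
\end{corollary}

\noindent When $M$ is a smooth surface and $\alpha$ is its central symmetry, this is a case of Pu's inequality \cite{Pu1952}.
\smallskip

\noindent \textbf{Organization of the paper.} Section \ref{slices} produces the large slices, and Section \ref{chords} bounds volume in terms of chords. Theorem \ref{main theorem} and Corollary \ref{symmetric case} are deduced in Section \ref{main results}.
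\smallskip

\noindent \textbf{Notation.} A convex body is a compact, convex set with nonempty interior. Throughout, $M$ is the boundary of a convex body $\Omega \subset \real^{n+1}$, $\Area(M)$ is its $n$-dimensional Hausdorff measure, and $\alpha : M \to M$ is continuous. We write $\Vol$ for $n$-dimensional Lebesgue measure and $\omega_n$ for the volume of the unit $n$-ball. For a unit vector $u$, $\Omega_u$ is the orthogonal projection of $\Omega$ onto the hyperplane $u^\perp$. The width of a compact set $Q$ in the direction of a unit vector $v$ is $w_v(Q) = \max_{x,y \in Q} \langle y - x, v \rangle$. The unit sphere of a linear subspace $V$ is $S(V)$. All integrals over spheres are taken with respect to the uniform measure of total mass $1$.


\section{Displacement and planar slices}
\label{slices}


In this section, we show that $\Omega$ has a slice of mean width at least $\frac{2}{\pi}\mu(\alpha)$ parallel to every $2$-plane. The point is that the chords from $x$ to $\alpha(x)$ occur in all directions, and a closed curve in $M$ through both ends of such a chord cannot be short. We first recall the one geometric theorem that we quote.

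\begin{theorem}[Cauchy's formula {\cite[Section 5.3]{Schneider1993}}]\label{cauchy}
For every convex body $\Omega \subset \real^{n+1}$, $n \geq 1$,
\[
\Area(\partial \Omega) = \frac{\sigma_n}{\omega_n} \int_{S^n} \Vol(\Omega_u) \, du.
\]
In particular, the perimeter of a convex body $Q \subset \real^2$ is $\pi \int_{S^1} w_v(Q) \, dv$.
\end{theorem}

\begin{lemma}[cf. {\cite[Lemma 3.4]{DH}}]\label{all directions}
For each $u \in S^n$, there is $x \in M$ such that $\alpha(x) - x$ lies on the ray $R = \{ su : s \geq 0 \}$.
\end{lemma}

\begin{proof}
Suppose not. The complement of $R$ is star-shaped about $-u$ and omits $0$, so $x \mapsto \alpha(x) - x$ is null-homotopic as a map $M \to \real^{n+1} \setminus \{0\}$. Translate $\Omega$ so that $0$ is an interior point. For $0 \leq t < 1$, the point $t\alpha(x)$ is interior to $\Omega$ and hence differs from $x$. Thus, $t\alpha(x) - x$, $0 \leq t \leq 1$, is a homotopy in $\real^{n+1} \setminus \{0\}$, and $x \mapsto -x$ is null-homotopic as well. This is impossible, because $x \mapsto -\frac{x}{|x|}$ is a homeomorphism from $M$ to $S^n$ and $S^n$ is not contractible.
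\end{proof}

\begin{lemma}[cf. {\cite[proof of Theorem 1.5]{DH}}]\label{large slice}
For each $2$-dimensional linear subspace $\Pi$ of $\real^{n+1}$, there is $x \in M$ such that the slice $Q = \Omega \cap (x + \Pi)$ satisfies
\[
\int_{S(\Pi)} w_v(Q) \, dv \geq \frac{2}{\pi} \mu(\alpha).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{all directions}, we can choose $x$ so that $y = \alpha(x)$ lies in $x + \Pi$. If this plane meets the interior of $\Omega$, then $Q$ is a planar convex body whose boundary is the curve $M \cap (x + \Pi)$. This closed curve passes through $x$ and $y$, so its length is at least $2d_M(x,y) \geq 2\mu(\alpha)$, and Theorem \ref{cauchy} gives the claim. Otherwise, $Q \subset M$, so $|y - x| = d_M(x,y) \geq \mu(\alpha)$. The claim then follows from $w_v(Q) \geq |\langle y - x, v \rangle|$, whose right-hand side has mean $\frac{2}{\pi}|y - x|$.
\end{proof}


\section{Longest chords and volume}
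\label{chords}


This section contains the volume estimate that we will apply to the projections $\Omega_u$. The idea is that a convex body with a long chord overlaps substantially with its translates along that chord.
\smallskip

For a convex body $D \subset \real^n$ and a unit vector $v$, let $c_D(v)$ be the length of a longest segment in $D$ parallel to $v$. Equivalently, $c_D$ is the radial function of the convex body $D - D$, so it is continuous.

\begin{lemma}[Rogers--Shephard \cite{RogersShephard1957}]\label{chord lemma}
For every convex body $D \subset \real^n$,
\[
\Vol(D) \geq \binom{2n}{n}^{-1} \omega_n \int_{S^{n-1}} c_D(v)^n \, dv.
\]
\end{lemma}

\begin{proof}
Given $v$, choose $a,b \in D$ with $b - a = c_D(v)v$. Let $0 \leq t \leq 1$ and $z = t\,c_D(v)v$. By convexity, the set $(1-t)D + tb = (1-t)D + ta + z$ lies in both $D$ and $D + z$. Hence, $\Vol(D \cap (D + z)) \geq (1-t)^n \Vol(D)$. By Fubini's theorem and integration in polar coordinates,
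\[
\Vol(D)^2 = \int_{\real^n} \Vol(D \cap (D + z)) \, dz \geq \Vol(D) \, \omega_n \int_{S^{n-1}} c_D(v)^n \, dv \int_0^1 n t^{n-1} (1-t)^n \, dt.
\]
The last integral equals $\frac{n! \, n!}{(2n)!}$.
\end{proof}


\section{Displacement and area}
\label{main results}


We now combine the two estimates by projecting each slice along a direction parallel to it.

\begin{proof}[Proof of Theorem \ref{main theorem}]
For orthonormal $u,v \in \real^{n+1}$, let
\[
c(u,v) = c_{\Omega_u}(v) = \max \{ \langle y - x, v \rangle : x,y \in \Omega, \ y - x \in \mathrm{span}(u,v) \}.
\]
Since $\Omega$ is compact, $c$ is bounded and upper semicontinuous, hence integrable. If $Q$ is any nonempty slice of $\Omega$ parallel to $\Pi = \mathrm{span}(u,v)$, then projection along $u$ takes $Q$ to a segment in $\Omega_u$ that is parallel to $v$ and has length $w_v(Q)$. Therefore,
\begin{equation}\label{slice to chord}
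c(u,v) \geq w_v(Q).
\end{equation}
By Lemma \ref{large slice}, the mean of $c$ over the orthonormal bases $(u,v)$ of any fixed $2$-plane $\Pi$ is thus at least $\frac{2}{\pi}\mu(\alpha)$. Averaging over the bases of $\Pi$ and then over $\Pi$ is the same as averaging over $v \in S(u^\perp)$ and then over $u \in S^n$, since there is only one $O(n+1)$-invariant probability measure on orthonormal pairs. It follows that
\[
\int_{S^n} \int_{S(u^\perp)} c(u,v) \, dv \, du \geq \frac{2}{\pi} \mu(\alpha).
\]
Theorem \ref{cauchy}, Lemma \ref{chord lemma}, and Jensen's inequality now give
\begin{equation}\label{chain}
\begin{aligned}
\Area(M) = \frac{\sigma_n}{\omega_n} \int_{S^n} \Vol(\Omega_u) \, du
&\geq \binom{2n}{n}^{-1} \sigma_n \int_{S^n} \int_{S(u^\perp)} c(u,v)^n \, dv \, du \\
&\geq \binom{2n}{n}^{-1} \sigma_n \Big( \frac{2\mu(\alpha)}{\pi} \Big)^n.
\end{aligned}
\end{equation}
This is \eqref{main inequality}. The strict inequality $\Area(M) > \frac{\sigma_n}{(2\pi)^n} \mu(\alpha)^n$ follows from $\binom{2n}{n} < 4^n$ if $\mu(\alpha) > 0$ and from $\Area(M) > 0$ if $\mu(\alpha) = 0$.
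\end{proof}

\begin{proof}[Proof of Corollary \ref{symmetric case}]
Assume that $\Omega = -\Omega$, and let $r = \frac{\mu(\alpha)}{\pi}$. If $a,b \in \Omega_u$, then $\pm\frac{1}{2}(b - a) \in \Omega_u$, so the radial function of $\Omega_u$ is $\frac{1}{2}c(u,\cdot)$. Consequently,
\[
\Vol(\Omega_u) = 2^{-n} \omega_n \int_{S(u^\perp)} c(u,v)^n \, dv.
\]
Using this identity in place of Lemma \ref{chord lemma} in \eqref{chain} gives $\Area(M) \geq \sigma_n r^n$, as claimed.
\smallskip

Suppose $n \geq 2$ and equality holds. Since $t \mapsto t^n$ is strictly convex on $[0,\infty)$, we have $c = 2r$ almost everywhere. Radial functions being continuous, $\Omega_u$ is then the ball of radius $r$ about $0$ for almost every $u$. The support functions of $\Omega$ and $\Omega_u$ agree on $u^\perp$, so that of $\Omega$ equals $r$ on a dense subset of $S^n$, and hence on all of $S^n$. Thus, $M$ is a round sphere of radius $r$, and $d_M(x,\alpha(x)) \geq \pi r$ forces $\alpha(x) = -x$. Conversely, the antipodal map of a round sphere gives equality.
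\end{proof}

\begin{remark}\label{one projection}
For a bound with a smaller constant, the averaging can be replaced by a single projection. Choose $u$ to minimize $w_u(\Omega)$, and let $v \in S(u^\perp)$. Every slice parallel to $\mathrm{span}(u,v)$ lies in a rectangle with sides $w_u(\Omega)$ and $w_v(\Omega)$, whose mean width is $\frac{2}{\pi}(w_u(\Omega) + w_v(\Omega))$. Lemma \ref{large slice} therefore gives $w_v(\Omega) \geq \frac{1}{2}\mu(\alpha)$. Since $v \mapsto w_v(\Omega)$ is the support function of $\Omega_u - \Omega_u$, that body contains the ball of radius $\frac{1}{2}\mu(\alpha)$ about $0$; that is, $c_{\Omega_u} \geq \frac{1}{2}\mu(\alpha)$. The projection from $M$ to $\Omega_u$ is $1$-Lipschitz and covers the interior twice, so, by Lemma \ref{chord lemma},
\[
\Area(M) \geq 2\Vol(\Omega_u) \geq 2 \binom{2n}{n}^{-1} \omega_n \Big( \frac{\mu(\alpha)}{2} \Big)^n.
\]
\end{remark}


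\end{document}
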